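# A three-residue proof of the Grinevich–Taimanov theorem on KP with self-consistent sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinevich and Taimanov proved that varying the gluing constants at the double points of a spectral curve produces the source terms of the KP equation with self-consistent sources. Their proof uses a two-point Cauchy–Baker–Akhiezer kernel. We show that the theorem is the residue theorem for the single differential $(\partial_{\tau_k}\psi)\,\psi^*$. We also give short proofs of the statements that accompany it: the Melnikov equation, and the conservation of periodicity and of the Floquet multipliers.

## 1. The theorem and what is new

### Data

We use the data of [GT, §5], writing $a_k,b_k$ for the points called $R^k_+,R^k_-$ there:

- a compact connected Riemann surface $\Gamma$ of genus $g$, and a point $P$ with local coordinate $1/\lambda$;
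- a divisor $D=\gamma_1+\dots+\gamma_g$ on $\Gamma\setminus P$;
- distinct points $a_1,b_1,\dots,a_N,b_N$ away from $P$ and $D$, and a local coordinate $z_k$ at each $a_k$.

For a 1-form $h$, we write $h(a_k)$ for the value of $h/dz_k$ at $a_k$. The parameters are $\tau=(\tau_1,\dots,\tau_N)$ and $t=(t_1,\dots,t_M)$, with $M\ge3$ arbitrary. Put $x=t_1$, $y=t_2$ and $\xi=\sum_n t_n\lambda^n$.

The *Baker–Akhiezer function* $\psi$ is meromorphic on $\Gamma\setminus P$, has poles bounded by $D+\sum a_j$, and satisfies
$$
\operatorname{res}_{a_j}\psi\,dz_j=\tau_j\,\psi(b_j),\qquad
\psi=e^{\xi}\bigl(1+\chi\lambda^{-1}+O(\lambda^{-2})\bigr)\ \text{ at }P. \tag{1}
$$
The *conjugate Baker–Akhiezer form* $\psi^*$ is a meromorphic 1-form on $\Gamma\setminus P$. It vanishes on $D$, has poles bounded by $\sum b_j$, and satisfies
$$
\operatorname{res}_{b_j}\psi^*=-\tau_j\,\psi^*(a_j),\qquad
\psi^*=e^{-\xi}\bigl(1+\chi^*\lambda^{-1}+O(\lambda^{-2})\bigr)d\lambda\ \text{ at }P. \tag{2}
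$$
We call the residue conditions in (1) and (2) the *gluing conditions*. The potential and the sources are
$$
u=2\partial_x\chi,\qquad q_j=\psi(b_j),\qquad r_j=\psi^*(a_j).
$$

We work on any open set $U$ of parameters $(t,\tau)$ on which $\psi$ and $\psi^*$ exist and depend smoothly on the parameters. Their generic existence is part of the setting of [GT]. For completeness it is verified in the Appendix.

**Theorem 1** ([GT, Theorem 2]). *On $U$, for each $k=1,\dots,N$, we have $\partial_{\tau_k}\chi=q_kr_k$. Hence*
$$
\frac{\partial u}{\partial\tau_k}=2\,\partial_x(q_kr_k). \tag{3}
$$

Formula (3) is the statement in [GT]. There is no restriction on $g$ or $N$, and any of the $\tau_j$ may vanish.

### Previous work

The proof in [GT] has four steps:

1. It introduces a kernel $\omega(\lambda,\mu)$ on the curve with double points, specified by eight analytic properties and modelled on the kernel of Grinevich and Orlov [GO].
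2. It takes formulas for $\partial_x\omega$ and $\partial_y\omega$ from the method of [GO].
3. It expresses $\partial_{\tau_k}\psi$ through $\omega$ by a uniqueness argument.
4. It substitutes these formulas into the variation of the auxiliary linear equation for $\psi$.

The result is restated in Taimanov's survey [T, §4.3]. I know of no other proof of it.

Two other approaches to self-consistent sources are closely related. Chvartatskyi, Dimakis and Müller-Hoissen [CDM] obtain sources by varying the integration constant in the potential of a binary Darboux transformation. To deduce Theorem 1 that way, one must construct this potential, which is essentially $\omega$, and identify the transformed eigenfunctions with (1) and (2). Lin, Liu and Zeng [LLZ, Theorem 1] show by pseudodifferential calculus that the source flow is equivalent to a system of formal residue identities. One of these is $\operatorname{Res}_\lambda(w_z w^*)=qr$, where $w,w^*$ are formal wave functions and $z$ is the flow parameter. That equivalence does not address whether the gluing constants generate such a flow.

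### What is new

The contribution is the proof in §2. It uses only the definitions (1), (2) and the residue theorem. All four steps above are removed: there is no kernel, no uniqueness argument, no formula for $\partial_{\tau_k}\psi$ and no auxiliary equation. The proof also gives (3) in integrated form.

Summing the residues of a product of Baker–Akhiezer functions is a classical device; see [K2, DKMM] and the bilinear identity of [DJKM]. The observation here is that it proves the whole theorem when applied to the derivative in a gluing constant.

Section 2 depends on nothing that follows it. Section 3 proves [GT, Corollary 1]. Section 4 proves the conservation law, which [GT] states as a remark, with a pointer to an analogous computation in [GT2].

## 2. Proof of Theorem 1

Let a dot denote $\partial/\partial\tau_k$, and consider the 1-form
$$
\Omega=\dot\psi\,\psi^* .
$$
The divisor $D+\sum a_j$ is fixed, so it also bounds the poles of $\dot\psi$. The poles on $D$ are cancelled by the zeros of $\psi^*$, and the exponentials cancel at $P$. Thus $\Omega$ is meromorphic on $\Gamma$, with poles only at $P$, the $a_j$ and the $b_j$.

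**At $P$.** Since $\xi$ does not depend on $\tau$, we have $\Omega=(\dot\chi\lambda^{-1}+O(\lambda^{-2}))\,d\lambda$. The local coordinate is $1/\lambda$, so
$$
\operatorname{res}_P\Omega=-\dot\chi .
$$

**At $a_j$.** Differentiating the gluing condition in (1) gives $\operatorname{res}_{a_j}\dot\psi\,dz_j=\delta_{jk}q_j+\tau_j\dot q_j$. So
$$
\operatorname{res}_{a_j}\Omega=\delta_{jk}\,q_jr_j+\tau_j\dot q_jr_j .
$$

**At $b_j$.** By the gluing condition in (2),
$$
\operatorname{res}_{b_j}\Omega=-\tau_j\dot q_jr_j .
$$

The residues sum to zero, so $\dot\chi=q_kr_k$. Applying $2\partial_x$ gives (3). ∎

*A check of signs.* Take $\Gamma=\mathbb{CP}^1$, $N=1$ and $z_1=\lambda$. Put $E=e^{\xi(b)-\xi(a)}$ and $\Delta=1+\tau E/(a-b)$. Then
$$
\psi=e^{\xi}\Bigl(1+\frac{\chi}{\lambda-a}\Bigr),\qquad
\psi^*=e^{-\xi}\Bigl(1-\frac{\chi}{\lambda-b}\Bigr)d\lambda,\qquad
\chi=\frac{\tau E}{\Delta}.
$$
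Here $q=e^{\xi(b)}/\Delta$ and $r=e^{-\xi(a)}/\Delta$, and indeed $\partial_\tau\chi=E/\Delta^2=qr$.

## 3. The Melnikov equation

To pass from (3) to the Melnikov equation, one needs the KP flows and the linear equations for $q_k,r_k$. These come from Krichever's standard uniqueness argument [K1]. We include it, since the required uniqueness also follows from the residue count.

Let $V(t,\tau)$ be the space of functions $f$ that obey the same pole bound and gluing conditions as $\psi$ on $\Gamma\setminus P$, with $e^{-\xi}f$ merely meromorphic at $P$. Define $V^*(t,\tau)$ in the same way from $\psi^*$: its elements $h$ vanish on $D$, obey the pole bound and gluing conditions of $\psi^*$, and have $e^{\xi}h$ meromorphic at $P$. All $t$-derivatives of $\psi$ lie in $V$, and all $t$-derivatives of $\psi^*$ lie in $V^*$.

For $f\in V$ and $h\in V^*$, the residues of $fh$ at $a_j$ and $b_j$ are $\tau_jf(b_j)h(a_j)$ and its negative. Therefore
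$$
\operatorname{res}_P fh=0. \tag{4}
$$
Taking $f=\psi$ and $h=\psi^*$ gives $\chi^*=-\chi$.

**Lemma 2.** *Let $(t,\tau)\in U$. If $f\in V$ is $e^{\xi}O(\lambda^{-1})$, then $f=0$. If $h\in V^*$ is $e^{-\xi}O(\lambda^{-1})d\lambda$, then $h=0$. Consequently $\psi$ and $\psi^*$ are unique, and their $x$-derivatives of orders $0,1,2,\dots$ span $V$ and $V^*$ respectively.*

*Proof.* If $f\neq0$, then $f=e^{\xi}(c\lambda^{-n-1}+\cdots)$ with $c\ne0$ and $n\ge0$. Apply (4) to $f$ and $\partial_x^n\psi^*=e^{-\xi}((-\lambda)^n+\cdots)d\lambda$. This gives $c=0$, a contradiction. For $h$, pair with $\partial_x^n\psi$ instead. The spanning statement follows by subtracting leading terms at $P$ one at a time. ∎

Expanding at $P$ and using $u=2\chi_x=-2\chi^*_x$, we find
$$
\psi_{xx}-\psi_y-u\psi=e^{\xi}O(\lambda^{-1}),\qquad
\psi^*_{xx}+\psi^*_y-u\psi^*=e^{-\xi}O(\lambda^{-1})\,d\lambda .
$$
Both expressions vanish by Lemma 2. Evaluating them at $b_k$ and $a_k$ respectively gives
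$$
\partial_yq_k=(\partial_x^2-u)q_k,\qquad -\partial_yr_k=(\partial_x^2-u)r_k. \tag{5}
$$

Lemma 2 also gives $\partial_{t_n}\psi=B_n\psi$ for a differential operator $B_n$ in $x$. Write the expansion of $\psi$ at $P$ as $We^{\xi}$, where $W=1+\chi\partial_x^{-1}+\cdots$, and put $L=W\partial_xW^{-1}$. Then
$$
B_n=L^n+(\partial_{t_n}W)W^{-1},
$$
and the last term has negative order. Hence $B_n=(L^n)_+$ and $\partial_{t_n}L=[B_n,L]$. This is the KP hierarchy, with $B_2=\partial_x^2-u$. As in [GT], we write its flows as $\partial_{t_n}u=K_n[u]$.

Theorem 1 and the chain rule now give the following.

**Corollary 3** ([GT, Corollary 1]). *Substitute $t_n=c_ns$ for $3\le n\le M$, and $\tau_k=\alpha_k+\beta_ks$. Then*
$$
\partial_su=\sum_{n=3}^Mc_nK_n[u]+2\partial_x\sum_{k=1}^N\beta_k\,q_kr_k, \tag{6}
$$
*and the sources satisfy (5).*

## 4. Conservation of the multipliers

Let $\Pi=\{t_3=\dots=t_M=0,\ \tau=\alpha\}$ be the $(x,y)$-plane at time $s=0$. We assume only that $U\cap\Pi$ is dense in $\Pi$, so the initial potential may have singularities. Let $T=(T_1,T_2,0,\dots,0)$ be a translation in $(x,y)$. Identities below are understood wherever both sides are defined.

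**Theorem 4.** *Suppose that on $\Pi$ the products $q_kr_k$ are $T$-periodic and $\psi$ is a Floquet function:*
$$
\psi(\gamma;t+T,\alpha)=m(\gamma)\,\psi(\gamma;t,\alpha).
$$
*Then for all $(t,\tau)$, with the same multiplier $m$,*
$$
\psi(\gamma;t+T,\tau)=m(\gamma)\,\psi(\gamma;t,\tau),\qquad u(t+T,\tau)=u(t,\tau).
$$

Applied to each of the two periods, this says that the flow (6) preserves the periodicity of $u$ and the multipliers of $\psi$.

*Proof.* We show that multiplication by $m$ respects the pole bound and the gluing conditions for every $\tau$.

*Step 1: $m$ has no zeros or poles on $\Gamma\setminus P$.* As a quotient of two Baker–Akhiezer functions, $m$ is meromorphic there, and at $P$
$$
m=e^{T_1\lambda+T_2\lambda^2}(1+m_1\lambda^{-1}+\cdots).
$$
By Baire's theorem, some point $(t,\alpha)\in\Pi$ has all its translates by $\mathbb ZT$ in $U$. The functions $m^n\psi(t,\alpha)=\psi(t+nT,\alpha)$, for $n\in\mathbb Z$, all obey the same pole bound. This excludes zeros and poles of $m$.

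*Step 2: neither $q_k$ nor $r_k$ vanishes identically on an $x$-interval in $U$.* By Riemann–Roch, there is a meromorphic function $\phi$ on $\Gamma$ with prescribed Laurent expansions, to any finite order, at the points $a_j,b_j$, and with no other pole except $P$. Choose $\phi$ so that $f=\phi\psi$ equals $1$ at every $b_j$, and $f\,dz_j$ has at most a simple pole, of residue $\tau_j$, at every $a_j$. Then $f\in V$ and $f(b_k)=1$.

By Lemma 2, $f$ is a linear combination of the $\partial_x^n\psi$. So some $\partial_x^nq_k$ is nonzero at the given point. For $r_k$, argue in the same way with $h=\phi\psi^*$, chosen to have $h(a_j)=1$ and at most a simple pole, of residue $-\tau_j$, at every $b_j$.

*Step 3: $m(a_k)=m(b_k)$.* By Step 2, all the products $q_kr_k$ are nonzero on a dense open subset of $\Pi$. Fix a point $(t,\alpha)$ of this subset with $(t+T,\alpha)\in U$.

Both $\psi(t,\alpha)$ and $m\psi(t,\alpha)$ satisfy the gluing conditions, so $\alpha_km(a_k)=\alpha_km(b_k)$. It follows that $m^{-1}\psi^*(t,\alpha)$ lies in $V^*(t+T,\alpha)$. By Lemma 2 it equals $\psi^*(t+T,\alpha)$. Translation by $T$ therefore multiplies $q_kr_k$ by $m(b_k)/m(a_k)$. By hypothesis this ratio is $1$.

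*Step 4.* By Steps 1 and 3, for every $(t,\tau)\in U$ the function $m\psi(t,\tau)$ has all the defining properties of $\psi(t+T,\tau)$. By Lemma 2 the two are equal. Comparing expansions at $P$ gives $\chi(t+T,\tau)=\chi(t,\tau)+m_1$. So $u$ is $T$-periodic. ∎

**Remark.** The spectral curve itself does change. Let $\phi$ be meromorphic on $\Gamma$ with no pole except $P$. Then $\phi V\subset V$ if and only if $\tau_k(\phi(a_k)-\phi(b_k))=0$ for all $k$. Sufficiency is immediate, and necessity follows by testing on the function $f$ of Step 2. So on the curve defined by this ring of functions, $a_k$ and $b_k$ are glued exactly when $\tau_k\ne0$. This is the creation and annihilation of double points described in [GT].

## Appendix. Existence of $\psi$ and $\psi^*$

We check that $U$ can be taken dense in $\mathbb R^{M+N}$. The argument is standard.

For $t\in\mathbb C^M$, let $\mathcal E_t$ be the line bundle whose local sections are the functions $f$ with poles bounded by $D$, and with $e^{-\xi}f$ holomorphic and zero at $P$. It has degree $g-1$. The standing assumption of [GT, §4], that the classical ($N=0$) Baker–Akhiezer function exists and is unique for generic $t$, gives $H^0(\mathcal E_t)=0$ for some $t$. If $D$ is nonspecial, this holds at $t=0$.

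We use Grauert's theorems [GR, Chapter 10] in the following form. In a holomorphic family of line bundles on $\Gamma$, the locus where $h^0>0$ is analytic. Over an open set where $h^0$ is constant, the spaces of sections form a holomorphic vector bundle.

By Riemann–Roch, $H^0(\mathcal E_t)=H^1(\mathcal E_t)=0$ outside a proper analytic subset of $\mathbb C^M$. Such a subset is nowhere dense in $\mathbb R^M$. For $t$ outside it and any $Q\in\Gamma$, the bundle $\mathcal E_t$ has exactly one meromorphic section with a prescribed simple principal part at $Q$ and no other pole. This section is holomorphic in $t$.

Taking $Q=P$ gives $f_0=e^{\xi}(1+O(\lambda^{-1}))$. Taking $Q=a_k$ gives $f_k=e^\xi O(\lambda^{-1})$ with $\operatorname{res}_{a_k}f_k\,dz_k=1$. The function $\psi=f_0+\sum_k\rho_kf_k$ satisfies (1) exactly when
$$
\rho_j=\tau_j\Bigl(f_0(b_j)+\sum_k\rho_kf_k(b_j)\Bigr),\qquad j=1,\dots,N.
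$$
The determinant of this linear system is holomorphic in $t$, polynomial in $\tau$, and equal to $1$ at $\tau=0$. So $\psi$ exists and is analytic in the parameters on a dense open set.

Let $K_\Gamma$ be the canonical bundle. By Serre duality, $K_\Gamma\otimes\mathcal E_t^{-1}$ has no cohomology for the same $t$. Its local sections are the forms $h$ that vanish on $D$ and for which $e^\xi h$ has at most a simple pole at $P$. The same construction, with $Q=P,b_1,\dots,b_N$, gives $\psi^*$.
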